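\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hX}{\hat{X}}
\newcommand{\hD}{\hat{D}}
\newcommand{\hV}{\hat{V}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ltwo}{\mathrm{L}^2}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}

\title{Holomorphic models of surface maps via the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32H50, Secondary: 14J17, 14J26}

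\begin{document}

\begin{abstract}
We give a short proof of Favre's numerical criterion for a rational self-map of the projective plane to become holomorphic in some birational model. An $\Ltwo$ estimate for $2$-forms replaces the case analysis of the original proof and its appeal to the classification of generalized Halphen surfaces. It also shows that one of the two conditions in the criterion implies the other. A similar estimate for exceptional divisors gives a direct proof of Wahl's theorem on normal surface singularities with a non-invertible finite self-map.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The indeterminacy points of a dominant rational map $F:\PP^2\dashrightarrow\PP^2$ over $\C$ can sometimes be removed by changing the surface on which it acts, provided singularities are allowed. By a \emph{model} we mean a compact normal analytic surface with a bimeromorphic map to $\PP^2$. It is a \emph{holomorphic model} for $F$ if the self-map induced by $F$ is holomorphic. In~\cite{favre}, Favre gave a numerical criterion for such a model to exist, and reproved the theorem of Wahl which governs its singularities. The purpose of this paper is to simplify the proofs of both results.
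$$\diamond$$
Let $e$ be the topological degree of $F$, and $\la=\lim_n\deg(F^n)^{1/n}$ its asymptotic degree. The map $F$ acts by pull-back and push-forward on the completion $\Ltwo$ of the union of the N\'eron--Severi spaces of all smooth models. The elements of the union itself are called \emph{Cartier} classes. If $e<\la^2$, there are non-zero nef classes $\theta^*,\theta_*\in\Ltwo$, unique up to scaling, with $F^*\theta^*=\la\theta^*$ and $F_*\theta_*=\la\theta_*$, see~\cite{BFJ} and \S\ref{s:classes}. A \emph{skew product} is a rational self-map of $\PP^1\times\PP^1$ of the form $(x,y)\mapsto(g(x),h(x,y))$.

\begin{thmA}
Let $F:\PP^2\dashrightarrow\PP^2$ be a dominant rational map with $e<\la^2$ which is not birationally conjugate to a skew product. The following are equivalent:
\begin{enumerate}
\item $F$ has a holomorphic model;
\item $\theta^*$ and $\theta_*$ are Cartier;
\item $\theta^*$ is Cartier.
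\end{enumerate}
\end{thmA}

The equivalence of (1) and (2) is~\cite[Theorem~A]{favre}. It extends work of Diller and Favre~\cite{DF} for $e=1$, and of Diller, Dujardin and Guedj~\cite{DDG} for $e<\la$. We have not seen the sufficiency of (3) stated for $e\ge\la$.

The local result reads as follows. The notions of klt and lc singularities are recalled in \S\ref{s:logdisc}.

\begin{thmB}[\cite{wahl}, {\cite[Theorem~B]{favre}}]
Let $F:(X,0)\to(Y,0)$ be a non-invertible finite map of normal surface germs, with ramification divisor $JF$.
\begin{enumerate}
\item If $(X,0)$ is klt, so is $(Y,0)$.
\item If $(X,0)$ is lc, so is $(Y,0)$.
\item If $X=Y$ and $JF\neq0$, then $(X,0)$ is klt.
\item If $X=Y$ and $JF=0$, then $(X,0)$ is lc and is not klt.
\end{enumerate}
\end{thmB}

The essential point here is that a germ with a non-invertible finite self-map is lc. Wahl deduces this from an invariant defined by Zariski decomposition, and Favre from the geometry of a space of valuations. We refer to~\cite{BdFF,BH,nakayama} for generalizations. Our proof needs neither tool: it combines the ramification formula with the Cauchy--Schwarz inequality for the intersection form. The other assertions then follow by the usual arguments.
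$$\diamond$$
The larger simplification concerns Theorem~A. The hard case in~\cite{favre} is the one where $\theta^*$ is the class of an effective divisor $L$ on a smooth model $X$, and no multiple of $L$ moves. When $K_X\cdot L\le0$, Favre reduces it to Sakai's classification of generalized Halphen surfaces~\cite{sakai}, and examines the fundamental group of the complement of $L$ for the $22$ types in the list. When $K_X\cdot L>0$, he uses a separate argument involving $\theta_*$ and Theorem~B. We replace all of this by the next statement, whose proof has no case analysis.

\begin{thmC}
Let $X,\hX$ be smooth projective rational surfaces, $\pi:\hX\to X$ a birational morphism, and $G:\hX\to X$ a surjective morphism of degree $e$. Let $L\neq0$ be an effective divisor on $X$ which is orthogonal to each of its components. If $G^*L$ is linearly equivalent to $d\,\pi^*L$ for an integer $d>\sqrt e$, then $h^0(X,kL)\ge2$ for some $k\ge1$.
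\end{thmC}

The idea is that the normal bundle of $L$ is an eigenvector of $F=G\circ\pi^{-1}$ in the Picard group of $L$, with eigenvalue $d$. The tangent space of this group is dual to a space of $2$-forms, on which push-forward has norm at most $\sqrt e$ by Cauchy--Schwarz. Hence the normal bundle is torsion, and the same holds on all thickenings of $L$. Passing from a torsion normal bundle to a pencil is classical in the theory of Halphen pencils, and has a dynamical precedent in Gizatullin's work on automorphisms~\cite{gizatullin}. Bounding eigenvalues by integrating forms of top degree is familiar from the study of pluricanonical representations~\cite[\S14]{ueno}.

As a by-product of the proof of Theorem~A we recover the existence of a minimal holomorphic model.

\begin{corD}[{\cite[Theorem~D]{favre}}]
If $e<\la^2$ and $F$ has a holomorphic model, then it has one which is dominated by all the others.
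\end{corD}
$$\diamond$$
Section~\ref{s:local} contains the proof of Theorem~B, and is not used afterwards. Theorem~C is proved in Section~\ref{s:pencil}. In Section~\ref{s:global} we prove Theorem~A and Corollary~D. No result of~\cite{favre} is assumed, and we indicate which arguments come from that paper. Standard facts on surfaces can be found in~\cite{BHPV}.

\section{Finite maps of surface singularities}\label{s:local}

\subsection{Log-discrepancies}\label{s:logdisc}
Let $(X,0)$ be a normal surface germ. A \emph{good resolution} $X'\to X$ is a resolution for which the preimage of $0$ is a curve $\Delta_{X'}$ with simple normal crossings. Let $\Div(X')$ be the real vector space spanned by the components of $\Delta_{X'}$. The intersection form is negative definite on it, so $\|Z\|=\sqrt{-Z^2}$ is a Euclidean norm. We shall use the negativity lemma~\cite[Corollary~4.2]{KM}: if $Z\in\Div(X')$ is non-zero and $Z\cdot E\ge0$ for every component $E$ of $\Delta_{X'}$, then all coefficients of $Z$ are negative.

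For any divisor $D$ on $X'$, let $[D]\in\Div(X')$ be the element which has the same intersection numbers as $D$ with the components of $\Delta_{X'}$. Write
$$A_{X'}:=[K_{X'}+\Delta_{X'}]=\sum_E A(E)\,E.$$
The number $A(E)$ is the log-discrepancy of $E$. The germ is \emph{klt} (resp.\ \emph{lc}) if $A(E)>0$ (resp.\ $A(E)\ge0$) for all $E$ in all good resolutions.

Let $F:(X,0)\to(Y,0)$ be finite, and let $Y'$ be a good resolution of $Y$. Then $F$ lifts to a holomorphic map $G:X'\to Y'$ on some good resolution $X'$ of $X$. We have $G^{-1}(\Delta_{Y'})=\Delta_{X'}$, so each component of $\Delta_{Y'}$ is the image of a component of $\Delta_{X'}$. The logarithmic ramification formula gives the following well-known inequalities.

\begin{lem}\label{l:ram}
Suppose $G$ maps a component $E$ of $\Delta_{X'}$ onto a curve $E'$, with ramification index $r$. Then
\begin{equation}\label{e:ram}
A(E)\le r\,A(E'),
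\end{equation}
and the inequality is strict if $JF\ne0$. If $F$ is the identity, then
\begin{equation}\label{e:blow}
G^*A_{Y'}\le A_{X'}.
\end{equation}
\end{lem}

\begin{proof}
Logarithmic $2$-forms pull back to logarithmic $2$-forms. Thus
$$K_{X'}+\Delta_{X'}=G^*(K_{Y'}+\Delta_{Y'})+R+J,$$
where $J$ is the strict transform of $JF$ and $R\in\Div(X')$ is effective. By the projection formula, $A_{X'}=G^*A_{Y'}+R+[J]$. This gives~\eqref{e:blow}.

At a general point of $E$ we may write $G(x,y)=(x^r,y)$, so $G^*$ multiplies $\frac{dx}{x}\wedge dy$ by $r$, and $E$ does not occur in $R$. The coefficient of $E$ in $G^*A_{Y'}$ is $rA(E')$. Its coefficient in $[J]$ is zero if $JF=0$, and is negative otherwise by the negativity lemma.
\end{proof}

\subsection{Proof of Theorem B}
Statements (1) and (2) follow at once from~\eqref{e:ram}. Assume now that $X=Y$. Since $X$ is normal and $F$ is not invertible, the degree $e$ of $F$ is at least $2$.

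We first show that $(X,0)$ is lc. Fix a good resolution $X'$ and a component $E'$ of $\Delta_{X'}$. As in~\cite{favre}, we consider the dual divisor $Z\in\Div(X')$, which satisfies $Z\cdot E'=1$ and is orthogonal to the other components. For $n\ge1$, choose a good resolution $X_n$ such that the identity and $F^n$ lift to holomorphic maps $p,G:X_n\to X'$ respectively. For a component $E$ of $\Delta_{X_n}$, the number $G^*Z\cdot E=Z\cdot G_*E$ is positive if $G(E)=E'$, and zero otherwise. Hence~\eqref{e:blow} for $p$ and~\eqref{e:ram} for $G$ give
$$
G^*Z\cdot p^*A_{X'}\ \le\ G^*Z\cdot A_{X_n}\ \le\ G^*Z\cdot G^*A_{X'}\ =\ e^nA(E').
$$
Now $\|G^*Z\|=e^{n/2}\|Z\|$ and $\|p^*A_{X'}\|=\|A_{X'}\|$. By Cauchy--Schwarz,
$$A(E')\ \ge\ -e^{-n/2}\,\|Z\|\,\|A_{X'}\|.$$
Letting $n\to\infty$ we get $A(E')\ge0$, as required.

If $JF\neq0$, the strict form of~\eqref{e:ram} then yields $A(E')>0$ for every $E'$. This proves (3). If $JF=0$, then $F$ is an unramified covering off $0$, so it embeds the local fundamental group of $(X,0)$ in itself with index $e\ge2$. This group is therefore infinite. A klt surface germ is a quotient of $(\C^2,0)$ by a finite group~\cite[Proposition~4.18]{KM}, and so has finite local fundamental group. This proves (4). \qed

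\section{Invariant divisors and pencils}\label{s:pencil}

In this section we prove Theorem~C, and keep its notation. If the linearly equivalent effective divisors $G^*L$ and $d\,\pi^*L$ are distinct, then $h^0(X,dL)=h^0(\hX,d\,\pi^*L)\ge2$ and we are done. We thus assume that
\begin{equation}\label{e:inv}
G^*L=d\,\pi^*L\quad\text{as divisors.}
\end{equation}
Let $V$ be the support of $L$, and $\hV:=\pi^{-1}(V)=G^{-1}(V)$. Let $D$ be any positive integer multiple of $L$, and $\hD:=\pi^*D$. We regard $D$ and $\hD$ as possibly non-reduced complex curves. Since $\hD\le G^*D$, both $\pi$ and $G$ restrict to morphisms $\hD\to D$. On each cohomology group below, we write
$$\Phi:=G^*-d\,\pi^*.$$

\subsection{Push-forward of $2$-forms}
Let $H:=H^0(X,K_X+D)$ be the finite dimensional space of meromorphic $2$-forms with poles bounded by $D$. Over a dense Zariski open subset $U$ of $X\setminus V$, the map $G$ is an unramified covering, with local inverses $\sigma_1,\dots,\sigma_e$. For $\om\in H$, the formula
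$$T\om:=\sum_{i=1}^e\sigma_i^*\pi^*\om$$
defines a holomorphic $2$-form on $U$.

\begin{lem}\label{l:trace}
The operator $T$ maps $H$ into itself, and its eigenvalues have modulus at most $\sqrt e$.
\end{lem}

\begin{proof}
Let $s$ be the section of $\cO_X(D)$ with divisor $D$, and choose a Hermitian metric on this line bundle. By~\eqref{e:inv} and compactness, $|s|\circ G\le c\,(|s|\circ\pi)^d$ for some constant $c$. Multiplying $|s|$ by $t>0$ changes $c$ into $c\,t^{1-d}$. As $d\ge2$, we may thus assume $c=1$. The weight $h:=\min\{1,|s|\}$ then satisfies
$$h\circ G\le h\circ\pi.$$
Put $\|\om\|^2:=\int_X h^2\,\om\wedge\bar\om$. This is a norm on $H$, because $h$ is comparable to $|s|$. Applying Cauchy--Schwarz to the $e$ terms of $T\om$ and changing variables, we get
$$
\|T\om\|^2\le e\int_{\hX}(h\circ G)^2\,\pi^*(\om\wedge\bar\om)
\le e\int_{\hX}(h\circ\pi)^2\,\pi^*(\om\wedge\bar\om)=e\,\|\om\|^2.
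$$
In particular $s\otimes T\om$ is a square integrable holomorphic section of $K_X+D$ over $U$. It therefore extends holomorphically to $X$, which means that $T\om\in H$. The same inequality bounds the eigenvalues.
\end{proof}

\begin{lem}\label{l:inj}
The map $\Phi:H^1(D,\cO_D)\to H^1(\hD,\cO_{\hD})$ is injective.
\end{lem}

\begin{proof}
Since $H^1(X,\cO_X)=0$, the coboundary map $H^1(D,\cO_D)\to H^2(X,\cO(-D))$ is injective. It commutes with $\pi^*$ and $G^*$, so it is enough to show that $\Phi:H^2(X,\cO(-D))\to H^2(\hX,\cO(-\hD))$ is injective.

Represent a class in the kernel by a smooth $(0,2)$-form $\al$ with values in $\cO(-D)$. For $\om\in H$ we have $\pi^*\om\in H^0(\hX,K_{\hX}+\hD)$, and Stokes' formula gives
$$
0=\int_{\hX}(G^*\al-d\,\pi^*\al)\wedge\pi^*\om=\int_X\al\wedge(T\om-d\cdot\om).
$$
As $d>\sqrt e$, the endomorphism $T-d\cdot\mathrm{id}$ of $H$ is onto by Lemma~\ref{l:trace}. Hence $\al$ is orthogonal to $H$, and its class vanishes by Serre duality.
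\end{proof}

\subsection{Proof of Theorem C}
The exponential sequences of $D$ and $\hD$, see~\cite[\S II.2]{BHPV}, give a commutative diagram with exact rows:
$$
\begin{array}{ccccccccc}
0&\to&H^1(V,\Z)&\to&H^1(D,\cO_D)&\xrightarrow{\exp}&\Pic(D)&\to&H^2(V,\Z)\\[3pt]
&&\downarrow\Phi&&\downarrow\Phi&&\downarrow\Phi&&\\[3pt]
0&\to&H^1(\hV,\Z)&\to&H^1(\hD,\cO_{\hD})&\xrightarrow{\exp}&\Pic(\hD).&&
\end{array}
$$
The left vertical arrow is injective by Lemma~\ref{l:inj}. Its source and target are lattices of the same rank. Indeed $\pi$ is a composition of point blow-ups, and replacing a point of a curve by a copy of $\PP^1$ in its total transform does not change $H^1$. The cokernel of this arrow thus has finite order $k$. \emph{This integer does not depend on $D$}, so we may now choose $D=kL$.

The line bundle $\cO_D(L)$ has degree zero on every component of $V$, hence equals $\exp\xi$ for some $\xi\in H^1(D,\cO_D)$. It is killed by $\Phi$ because of~\eqref{e:inv}, so $\Phi\xi\in H^1(\hV,\Z)$. Therefore $\Phi(k\xi)=\Phi\eta$ for some $\eta\in H^1(V,\Z)$, and $k\xi=\eta$ by Lemma~\ref{l:inj}. It follows that $\cO_D(D)=\exp(k\xi)$ is trivial. The exact sequence
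$$0\to\cO_X\to\cO_X(D)\to\cO_D\to0$$
and the vanishing of $H^1(X,\cO_X)$ give $h^0(X,kL)=1+h^0(D,\cO_D)\ge2$. \qed

\section{Existence of holomorphic models}\label{s:global}

\subsection{The invariant classes}\label{s:classes}
Smooth models of $\PP^2$ are projective rational surfaces. For such a model $X$, let $\NS(X)$ be its real N\'eron--Severi space. Cartier classes are the elements of the direct limit of these spaces under pull-back by birational morphisms, and $\Ltwo$ is the completion of this limit with respect to the intersection form. We view each $\NS(X)$ as a subspace of $\Ltwo$.

Given a smooth model $X$, we always write $F=G\circ\pi^{-1}$, where $\pi:\hX\to X$ is a composition of point blow-ups and $G:\hX\to X$ is a morphism. For $\al\in\NS(X)$, the class $F^*\al$ is by definition $G^*\al\in\NS(\hX)$. We need the following facts, which underlie the statement of Theorem~A.

\begin{thm}[{\cite[\S\S1--3]{BFJ}}]\label{t:BFJ}
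Nef classes in $\Ltwo$ have non-negative square, and the orthogonal complement of a class of positive square is negative definite. The operator $F^*$ extends continuously to $\Ltwo$, and its adjoint $F_*$ satisfies $F_*F^*=e\cdot\mathrm{id}$. If $e<\la^2$, the nef classes $\theta^*,\theta_*$ can be normalized by $\theta^*\cdot\theta_*=1$, and then for all $\al\in\Ltwo$
\begin{equation}\label{e:conv}
\la^{-n}F^{n*}\al\to(\al\cdot\theta_*)\,\theta^*,\qquad
\la^{-n}F^n_*\al\to(\al\cdot\theta^*)\,\theta_*.
\end{equation}
\end{thm}

The easy implication in Theorem~A is proved essentially as in~\cite{favre}.

\begin{prop}\label{p:nec}
Assume $e<\la^2$. Let $X_0$ be a holomorphic model and $\mu:X\to X_0$ a resolution. Then $\theta^*$ and $\theta_*$ lie in the orthogonal complement $N\subset\NS(X)$ of the $\mu$-exceptional curves. Moreover $F^*\theta_*=(e/\la)\,\theta_*$.
\end{prop}

\begin{proof}
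As $F$ is holomorphic on $X_0$, any curve $E\subset\hX$ contracted by $\mu\pi$ is contracted by $\mu G$. For $\al\in N$ we thus have $G^*\al\cdot E=\al\cdot G_*E=0$ for all such $E$, that is, $G^*\al\in\pi^*N$. So $F^*N\subset N$. Since $F_*F^*=e\cdot\mathrm{id}$ and $N$ has finite dimension, $F^*$ is bijective on $N$, and $F_*=e\,(F^*)^{-1}$ there.

The $\mu$-exceptional curves span a negative definite subspace, so $N$ contains a class $\al$ with $\al^2>0$. Such a class is orthogonal neither to $\theta^*$ nor to $\theta_*$. By~\eqref{e:conv}, both $\theta^*$ and $\theta_*$ belong to $N$. The last assertion follows from $F_*\theta_*=\la\theta_*$.
\end{proof}

\subsection{Contractions}
The next lemma is the contraction argument of~\cite{DDG,favre}.

\begin{lem}\label{l:contract}
Let $X$ be a smooth model and $\theta\in\NS(X)$ a non-zero nef class. Assume that every irreducible curve in $\hX$ orthogonal to $\pi^*\theta$ is orthogonal to $G^*\theta$. Then one of the following holds.
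\begin{itemize}
\item[(a)] The irreducible curves orthogonal to $\theta$ can be contracted, and the resulting normal surface is a holomorphic model.
\item[(b)] A positive multiple of $\theta$ is the class of an effective divisor $L$ which is orthogonal to each of its components. In particular $\theta^2=0$.
\end{itemize}
\end{lem}

\begin{proof}
Call an irreducible curve \emph{null} if it is orthogonal to $\theta$. By the Hodge index theorem, the intersection form is negative semi-definite on $\theta^\perp$, and its isotropic vectors there are multiples of $\theta$.

Suppose that the intersection matrix of some finite set of null curves is degenerate. Then $Z^2=0$ for some non-zero integral combination $Z$ of these curves. Write $Z=Z_+-Z_-$, with $Z_\pm$ effective and without common component. The three terms of $Z_+^2+Z_-^2-2Z_+\cdot Z_-=0$ are non-positive, so $Z_+^2=Z_-^2=0$. One of $Z_\pm$ is non-zero, and (b) holds for it.

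Otherwise the null curves have linearly independent classes, so they are finite in number, and their intersection matrix is negative definite. By Grauert's criterion they are contracted by a map $\mu:X\to X_0$ onto a normal surface. If an irreducible curve $E\subset\hX$ is contracted by $\mu\pi$, then $\pi^*\theta\cdot E=0$. Hence $\theta\cdot G_*E=0$, and $E$ is contracted by $\mu G$. Thus $\mu G$ is constant on the fibers of $\mu\pi$, which are connected. As $X_0$ is normal, $\mu G$ descends to a holomorphic self-map of $X_0$, and (a) holds.
\end{proof}

\subsection{Invariant fibrations}
Like~\cite{favre}, we deal with fibrations of positive genus by showing that they are isotrivial and extending $F$ on a finite cover, a step which Favre attributes to Cantat. We obtain isotriviality from a repelling cycle, and so avoid the canonical bundle formula and the description of singular fibers.

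\begin{prop}\label{p:fibration}
Let $X$ be a smooth model and $\varphi:X\to B=\PP^1$ a surjective morphism with connected fibers, whose general fiber has genus $\gamma\ge1$. Suppose $\varphi\circ F=g\circ\varphi$, where $g:B\to B$ has degree at least $2$. Then $F$ has a holomorphic model.
\end{prop}

\begin{proof}
\noindent{\bf 1.} \emph{The fibration is isotrivial.}
For $t$ outside a finite set $S\subset B$, the fiber $X_t$ is smooth, and $F$ is holomorphic near $X_t$ and non-constant on it. By the theorem of Fatou and Julia, $g$ has infinitely many repelling cycles~\cite[\S14]{milnor}, so one of them avoids $S$. Let $t_0$ be a point of this cycle and $n$ its period. On a small disk $\Omega$ around $t_0$, the map $g^n$ has an inverse branch $u:\Omega\to\Omega$ with $u(t_0)=t_0$ and $u^j\to t_0$ as $j\to\infty$. Moreover $F^n$ induces a holomorphic family of non-constant maps $X_{u(t)}\to X_t$, $t\in\Omega$.

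If $\gamma\ge2$, these maps are isomorphisms by Hurwitz's formula. The moduli map $m:B\setminus S\to M_\gamma$ thus satisfies $m(t)=m(u^j(t))\to m(t_0)$ for $t\in\Omega$.

If $\gamma=1$, trivialize the homology of the fibers over $\Omega$, and let $\tau(t)$ be the period of $X_t$ in the upper half-plane. The maps $X_{u(t)}\to X_t$ act on $H_1$ by a constant integer matrix of positive determinant. Hence $\tau\circ u=M\circ\tau$ for a fixed $M\in\mathrm{GL}_2^+(\Q)$. Since $M$ preserves the hyperbolic distance $\rho$, we get
$$\rho\bigl(\tau(t),\tau(t_0)\bigr)=\rho\bigl(\tau(u^j(t)),\tau(t_0)\bigr)\to0.$$

In both cases the moduli map (the $j$-invariant if $\gamma=1$) is constant on $\Omega$. Being algebraic, it is constant. The generic fiber of $\varphi$ is then isomorphic to a fixed complex curve $C$ over the algebraic closure of $\C(B)$, hence over a finite Galois extension. In other words, there is a ramified Galois cover $b:B'\to B$, with finite group $\Gamma$, such that $X\times_BB'$ is birational to $B'\times C$ over $B'$.

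\smallskip
\noindent{\bf 2.} \emph{Construction of the model.}
Every rational map from a smooth surface to $C$ is regular, because the exceptional curves of a resolution of the map are rational and $C$ is not. So the birational action of $\Gamma$ on $B'\times C$ is regular, and $X_0:=(B'\times C)/\Gamma$ is a normal projective surface birational to $X$.

Normalizing a component of a fiber product, we find a smooth projective curve $B''$ and finite maps $v,w:B''\to B'$ with $g\circ b\circ v=b\circ w$. View $B''$ as a curve over $B$ by means of $b\circ v$. Then $F\times w:X\times_BB''\dashrightarrow X\times_BB'$ gives a rational map $\tilde F:B''\times C\dashrightarrow B'\times C$ lying over $w$. By the observation above, $\tilde F$ is regular.

Let $q:B'\times C\to X_0$ be the quotient map. The graph of $F$ in $X_0\times X_0$ is the image of the morphism $(q\circ(v\times\mathrm{id}),\,q\circ\tilde F)$, whose first component is finite. The first projection of this graph is therefore finite and birational. It is an isomorphism since $X_0$ is normal, so $F$ is holomorphic on $X_0$.
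\end{proof}

\subsection{Proof of Theorem A and Corollary D}

\begin{proof}[Proof of Theorem A]
Proposition~\ref{p:nec} shows that (1) implies (2), and (2) clearly implies (3). Assume (3), and choose a smooth model $X$ with $\theta^*\in\NS(X)$. Then $G^*\theta^*=\la\,\pi^*\theta^*$, so Lemma~\ref{l:contract} applies to $\theta^*$. In case (a) we are done.

In case (b), the class of the nef divisor $L$ is an integral eigenvector of the integral endomorphism $\pi_*G^*$ of $\NS(X)$. Its eigenvalue $\la$ is thus an integer, and $\la\ge2$ since $\la^2>e$. Numerical and linear equivalence coincide on the rational surface $\hX$, so Theorem~C applies with $d=\la$. It gives $k\ge1$ such that $|kL|$ has a non-zero moving part $P$. We have $P^2\ge0$ and $0\le P\cdot L\le kL^2=0$. By the Hodge index theorem, $P^2=0$ and the class of $P$ is proportional to $\theta^*$. Hence $|P|$ has no base point and maps $X$ onto a curve. Its Stein factorization is a fibration $\varphi:X\to\PP^1$ whose fiber class is proportional to $\theta^*$.

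The fiber class of $\varphi G$ is then $\la$ times that of $\varphi\pi$. So $\varphi G$ is constant on the fibers of $\varphi\pi$, and $\varphi\circ F=g\circ\varphi$ for a map $g$ of degree $\la$. If the general fiber of $\varphi$ were rational, then $X$ would be birational to $\PP^1\times\PP^1$ over the base by the Noether--Enriques theorem, and $F$ would be conjugate to a skew product. This is excluded, so Proposition~\ref{p:fibration} provides a holomorphic model.
\end{proof}

\begin{proof}[Proof of Corollary D]
Let $X_0$ be any holomorphic model, and $X\to X_0$ a resolution. By Proposition~\ref{p:nec}, the class $\theta:=\theta^*+\theta_*$ lies in $\NS(X)$, and $G^*\theta=\pi^*(\la\theta^*+(e/\la)\theta_*)$. As $\theta^*$ and $\theta_*$ are nef, Lemma~\ref{l:contract} applies to $\theta$. We have $\theta^2>0$, so contracting the curves orthogonal to $\theta$ gives a holomorphic model $X_{\min}$. These curves include the ones contracted by $X\to X_0$, hence $X_0$ dominates $X_{\min}$.

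Blowing up $X$ does not change the result of the contraction. Since any two smooth models are dominated by a third, $X_{\min}$ does not depend on $X_0$.
\end{proof}

\end{document}
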